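# Determinism Suffices: Disentangling Parallelism and Interference without Innocence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Castellan and Clairambault built a causal games model of Idealized Parallel Algol in which *sequentiality* removes parallelism and *parallel innocence* removes interference. Each combination of the two is intensionally fully abstract for the matching fragment. Parallel innocence is the conjunction of three conditions: causal determinism, visibility and pre-innocence.

We show that the last two can be dropped: well-bracketed deterministic strategies are already intensionally fully abstract for parallel PCF. We also strengthen finite definability to universality: every effective such strategy is observationally equivalent to a PCF term. Finally, we determine the role of well-bracketing. It is superfluous for sequential deterministic strategies. For parallel ones it is not, and determinism on its own is intensionally fully abstract for PCF extended with the Berry–Plotkin function.

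## Introduction

What makes a strategy *pure*? Since Hyland and Ong [HO00], the answer of game semantics has been *innocence*: a pure program reacts only to a small part of the history, its view. Relaxing innocence gives state [AM96], and the resulting correspondence between conditions on strategies and effects is known as Abramsky's cube [AM99].

For concurrent programs the answer took longer to find. Ghica and Murawski's fully abstract model of Idealized Parallel Algol [GM08] comes with no notion of purity. A parallel form of innocence was proposed in [CCW15], using strategies that are event structures with symmetry [CCW19]. Castellan and Clairambault [CC24] then proved four intensional full abstraction results in that setting, one for each combination of parallelism and interference. Their *parallel innocence* has three parts:

- *causal determinism*: only Opponent introduces conflict;
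- *visibility*: every causal chain contains the justifiers of its events;
- *pre-innocence*: Player never merges threads forked by Opponent.

Their proof relies on the last two. Visibility excludes deadlocks and so makes a collapse to the relational model available. Pre-innocence splits a strategy into independent subterms.

Our starting point is that Opponent may repeat any argument call, and strategies must treat all copies alike. An answer that depended on such a call would come in many mutually conflicting copies, which determinism forbids. So determinism already excludes much interference. It does not imply innocence, however. A deterministic strategy may share the result of a call between its subterms, like a *future* [Hal85], and its futures may wait for each other in a cycle. Deadlocks then occur and the relational collapse fails. We show that none of this gives a test any additional power.

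**Contributions.** We prove the last four lines of the following table. Here wb, seq and det stand for well-bracketing, sequentiality and causal determinism.

| Conditions | Intensionally fully abstract for | |
|---|---|---|
| wb | $\mathsf{IA}_\parallel$ | [CC24] |
| wb, seq | $\mathsf{IA}$ | [CC24] |
| wb, det | $\mathsf{PCF}_\parallel$ | Theorem 4.6 |
| wb, det, seq | $\mathsf{PCF}$ | Theorem 4.6 |
| det, seq | $\mathsf{PCF}$ | Theorem 4.6 |
| det | $\mathsf{PCF}_{\mathsf{gor}}$ | Theorem 4.6 |

The first four lines are the semantic square of [CC24], with determinism in place of parallel innocence. Full abstraction passes to submodels containing the definable strategies, so the two innocent results of [CC24] follow. The enlargement is proper, even up to complete plays (Proposition 5.2).

The last two lines settle whether well-bracketing can go too: a combination of the three conditions is fully abstract for PCF exactly when it includes determinism and at least one of the other two (Proposition 5.1). We also obtain universality (Theorem 4.5), whereas [CC24] proves finite definability.

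Several ingredients come from earlier work. Duplicating an Opponent question to force two answers is the device by which [CC24, §3.5] derives well-bracketing from innocence. Our skeletons adapt the meager forms of [CC24, §7.3], though we use no result of that section. In sequential games, history-freeness and positionality are known routes to innocence [AJM00, DHR96, Mel06]. We read strategies as networks with a least fixed point semantics, following Kahn [Kah74]. Clairambault [Cla26] collapses *innocent* concurrent strategies to Scott domains, and [CCW17] captures parallel-or by weakening determinism while keeping innocence.

**Outline.** Section 1 recalls the languages and the model. Section 2 analyses the causal shape of deterministic strategies. Section 3 turns each of them into an element of the Scott model. Section 4 sequentializes this element and proves full abstraction. Section 5 shows that the results are sharp.

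## 1. Languages and Strategies

### 1.1. Languages

Types are built with $\to$ from the ground types $\mathbb U,\mathbb B,\mathbb N$, ranged over by $X,Y$. We take the call-by-name languages of [CC24, §1]. $\mathsf{PCF}$ has a $\mathbf{let}$ that evaluates a ground term once, and a derived $\mathbf{case}$. $\mathsf{PCF}_\parallel$ adds a $\mathbf{let}$ that evaluates two ground terms in parallel. $\mathsf{IA}$ and $\mathsf{IA}_\parallel$ add references and semaphores to these.

The language $\mathsf{PCF}_{\mathsf{gor}}$ extends $\mathsf{PCF}_\parallel$ with a constant $\mathsf{gor}:\mathbb B\to\mathbb B\to\mathbb B\to\mathbb N$. Its three arguments are evaluated in parallel until one of these rules applies:
$$\mathsf{gor}\;M\;\mathbf{tt}\;\mathbf{ff}\leadsto 1,\qquad \mathsf{gor}\;\mathbf{ff}\;M\;\mathbf{tt}\leadsto 2,\qquad \mathsf{gor}\;\mathbf{tt}\;\mathbf{ff}\;M\leadsto 3 .$$
This is the stable, non-sequential function of Berry and Plotkin [Ber78]. The name is from [Pao06].

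We write $D_A$ for the Scott domain of type $A$, with flat ground domains, and $\langle M\rangle\in D_A$ for the denotation of a term of $\mathsf{PCF}_{\mathsf{gor}}$. A parallel $\mathbf{let}$ has the same denotation as two nested ones. A closed ground term $M$ converges, written $M\Downarrow$, iff $\langle M\rangle\neq\bot$. This is Plotkin's adequacy theorem [Plo77], whose proof treats $\mathsf{gor}$ as it treats the parallel conditional.

### 1.2. Arenas and causal strategies

The **arena** of a type $A$ is a tree of moves. Its root is a negative question of type $A$, and polarity alternates along branches. A question of type $B_1\to\dots\to B_k\to Y$ has the following children:

- one **answer** for each value of $Y$; answers are leaves;
- for each **position** $l\le k$ and each **copy index** in $\mathbb N$, a question of type $B_l$.

Two moves are in conflict iff they are distinct answers to one question. The **label** of a move is obtained by erasing all copy indices. The symmetries of the arena are the label-preserving order-isomorphisms between configurations.

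A **strategy** $\sigma:A$ is a causal strategy in the sense of [CC24, §4.1]: an event structure with symmetry, with a display map $\partial$ to the arena. Events inherit polarities, labels and indices through $\partial$. We write $[e]$ for the set of events below or equal to $e$. We use the following properties [CC24, §4.1 and Appendix A].

- **(S1)** $\partial$ maps each configuration injectively onto a configuration, and maps symmetries to symmetries. Symmetries of $\sigma$ are order-isomorphisms. They include the identities and are closed under inverse, composition and restriction.
- **(S2)** There is one minimal event $q_0$. Any other event $e$ has a **justifier**, the event of $[e]$ displayed to the parent of $\partial e$. Immediate causal links alternate in polarity, and the only immediate predecessor of a negative event is its justifier. In particular, positive answers are maximal.
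- **(S3)** If $x$ is a configuration and $\partial x$ extends with a negative move, then $x$ extends with exactly one event displayed to that move. So a negative event is determined by its justifier and its display.
- **(S4)** Let $\theta$ be a symmetry with domain $x$, and let $x$ extend with $e$. If $e$ is positive, $\theta$ has exactly one extension to $e$. If $e$ is negative, each extension of $\partial\theta$ to $\partial e$ comes from exactly one extension of $\theta$ to $e$.

A **play** of $\sigma$ is a sequence of distinct events all of whose prefixes are configurations. Its **trace** is the sequence of its labels, each with a pointer to its justifier. The **thread** of a question in a trace is the subsequence formed by that question and the moves hereditarily pointing to it.

### 1.3. Three conditions

A play is *well-bracketed* if no event is justified by a question that is already answered, and no question is answered while a question it justifies is unanswered.

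**Definition 1.1.** A strategy may satisfy the following conditions.

- *Determinism* [Win12]: a finite down-closed set of events is a configuration as soon as its negative events are pairwise compatible.
- *Well-bracketing*: a positive extension of a well-bracketed play is well-bracketed.
- *Sequentiality*: the conditions of [CC24, §6.1]. We only use one of them: a positive extension of an alternating play is alternating.

For each set $c$ of these conditions, the strategies satisfying $c$ form a cartesian closed category $\mathsf{Strat}^c$, up to isomorphism of strategies and with continuous operations [CC24, §§4.3, 4.4, 5.1, 6.1]. The interpretation $[\![-]\!]$ of $\mathsf{IA}_\parallel$ is adequate [CC24, §4.5]. It sends $\mathsf{PCF}_\parallel$ into $\mathsf{Strat}^{\mathrm{wb,det}}$, $\mathsf{IA}$ into $\mathsf{Strat}^{\mathrm{wb,seq}}$, and $\mathsf{PCF}$ into both.

We interpret $\mathsf{gor}$ by the strategy that calls its three arguments concurrently and has one answer per rule, depending on the two values which that rule tests. This strategy is deterministic, but not well-bracketed.

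### 1.4. Application and full abstraction

For $\sigma$ of ground type, $\sigma\Downarrow v$ means that $\sigma$ has an answer $v$.

Now consider $\sigma:A_1\to\dots\to A_n\to X$ and $\tau_i:A_i$. Let $\tau$ consist of independent copies of the $\tau_i$. The $k$-th copy of $\tau_i$ is displayed, with reversed polarities, on the subtree of the arena in position $i$ with index $k$. The definition of composition [CC24, §4.2] gives the following.

**Fact 1.2.** We have $\sigma\,\tau_1\cdots\tau_n\Downarrow v$ iff there are configurations $x$ of $\sigma$ and $y$ of $\tau$ such that:

1. $x$ contains an answer $v$ to $q_0$;
2. the events of $x$ other than $q_0$ and this answer have the same display as $y$;
3. after identifying events with the same display, some linear order contains both causal orders.

For "if", the two displays need only be related by a symmetry [CC24, §4.2; CCW19]. Hence $\sigma\,\tau_1\cdots\tau_n\Downarrow v$ whenever $\sigma$ has a trace answering $q_0$ with $v$, in which the thread of each question justified by $q_0$ in position $i$ is a trace of $\tau_i$.

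A **test** on $A$ is a strategy $\alpha:A\to\mathbb U$, and $M$ **passes** it if $\alpha\,[\![M]\!]$ converges. A model is **intensionally fully abstract** for a language if two closed terms are observationally equivalent exactly when they pass the same tests of the model. Open terms are compared through their closures.

**Question.** *Is $\mathsf{Strat}^{\mathrm{wb,det}}$ intensionally fully abstract for $\mathsf{PCF}_\parallel$? Is $\mathsf{Strat}^{\mathrm{det}}$?*

## 2. The Causal Shape of Deterministic Strategies

Throughout Sections 2–4, all strategies are deterministic. Fix $\sigma:A$. Its negative questions are **Opponent questions** and its positive questions are **calls**. We write $Q(e)$ for the set of Opponent questions in $[e]$.

### 2.1. Consistency and reindexing

**Lemma 2.1.** *A finite down-closed set $x$ of events is a configuration iff no call has two distinct answers in $x$.*

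*Proof.* "Only if" follows from (S1). For "if", we use induction on $x$. Remove a maximal event $e$; the remainder $x'$ is a configuration. If $e$ is positive, determinism concludes, and the case $e=q_0$ is trivial.

Otherwise $e$ is negative, with a justifier $p\in x'$. Any event of $x'$ displayed to a child of $\partial p$ is justified by $p$. By (S3) it is not displayed to $\partial e$, and by hypothesis its display is not in conflict with $\partial e$. So $\partial x'$ extends with $\partial e$. By (S3), $x'$ extends with an event that has the justifier and the display of $e$, and this event is $e$. ∎

An **indexing** of a configuration $x$ assigns a copy index to each Opponent question of $x$ other than $q_0$. Distinct questions with the same justifier and label must receive distinct indices.

**Lemma 2.2.** *For any indexing $\iota$ of $x$, exactly one symmetry with domain $x$ sends each such question $q$ to a question of index $\iota(q)$. We call it the* reindexing *of $x$ by $\iota$.*

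*Proof.* We add the events of $x$ one at a time. For a positive event, (S4) gives existence and uniqueness of the extension.

For a negative event $e\neq q_0$, the display of its image is forced. Its parent is the display of the image of the justifier of $e$, its label is that of $e$, and its index is $\iota(e)$ if $e$ is a question. This move extends the display of the current image: for a question because $\iota$ is an indexing, and for an answer because its justifier is still unanswered. Again (S4) concludes. ∎

### 2.2. Answers do not merge threads

The next lemma takes the place of pre-innocence.

**Lemma 2.3.** *If $a$ answers an Opponent question $q$, then $Q(a)=Q(q)$.*

*Proof.* Suppose $r\in Q(a)\setminus Q(q)$. Let $\theta:[a]\cong y$ be the reindexing that gives $r$ a fresh index and keeps all other indices. Put $z=\{e\in[a]\mid e\not\geq r\}$. By uniqueness in Lemma 2.2, $\theta$ is the identity on $z$. In particular $\theta(q)=q$.

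The event $\theta(r)$ is distinct from $r$ and has the same justifier, so $\theta(r)\not\le r$. Every event of $y$ lies in $z$ or above $\theta(r)$. Hence $r\notin y$, and therefore $[a]\cap y=z$.

We claim that $[a]\cup y$ is a configuration. Otherwise, by Lemma 2.1, some call $p$ has an answer in $[a]$ and a different one in $y$. Then $p\in z$. The first answer has $p$ as its only immediate predecessor, so it also lies in $z\subseteq y$. This contradicts the consistency of $y$.

So $a$ and $\theta(a)$ lie in one configuration. They are distinct, since $a\geq r$ gives $a\notin y$. But they have the same justifier and label, hence the same display, contradicting (S1). ∎

### 2.3. The skeleton

An event $e$ is **scoped** if $Q(e)$ is a chain. The greatest element of this chain is the **home** of $e$, and $|Q(e)|-1$ is its **level**. For scoped $e$, any assignment of indices to $Q(e)\setminus\{q_0\}$ is an indexing of $[e]$. We write $e^\circ$ for the image of $e$ when all these indices are set to $0$.

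**Definition 2.4.** The **skeleton** $\Sigma$ of $\sigma$ is the down-closed set of scoped events $e$ with $e^\circ=e$.

**Lemma 2.5.** *Consider a scoped Opponent question $q$. The map $e\mapsto e^\circ$ is an order-isomorphism*
$$\{e\mid Q(e)\subseteq Q(q)\}\;\cong\;\{e\mid Q(e)\subseteq Q(q^\circ)\}$$
*preserving labels and justifiers. We call its inverse* lifting along $q$.

*Proof.* To lift $e$, reindex $[e]$ with the indices of $Q(q)$, level by level. By uniqueness in Lemma 2.2, reindexings commute with restriction, and two successive reindexings amount to the second. So the two maps are well defined, monotone and mutually inverse. ∎

We read $\Sigma$ as a program. An Opponent question $q\in\Sigma$ of type $A_1\to\dots\to A_n\to X$ **binds** variables $\vec y_q$ of types $A_1,\dots,A_n$. The **head** $h_p$ of a call $p\in\Sigma$ is the variable bound by its justifier in the position of $p$. Its **arguments** $p.1,\dots,p.k\in\Sigma$ are the questions of index $0$ that it justifies. A call is **in scope** at $q$ if its home is in $Q(q)$.

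A **valuation** is a partial map from calls of $\Sigma$ to values of their result types. Valuations are ordered by inclusion, and we identify "undefined" with $\bot$. The **guard** of a positive event $e\in\Sigma$ is the finite valuation recording the negative answers in $[e]$. It only involves calls in scope at the home of $e$. A valuation **enables** $e$ if it contains this guard.

By (S2), the events strictly below $e$ are those of $Q(e)$, the answers recorded in its guard, and their justifiers. By Lemma 2.3, every answer to an Opponent question $q\in\Sigma$ is in $\Sigma$ and has home $q$.

**Lemma 2.6.** *No valuation enables two distinct answers $a,a'$ to the same Opponent question of $\Sigma$.*

*Proof.* Otherwise $[a]\cup[a']$ is a configuration by Lemma 2.1, contradicting (S1). ∎

### 2.4. Nested configurations

A deterministic strategy may have events that are not scoped, and may leave calls unanswered. We show that convergence never depends on either.

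**Definition 2.7.** A non-empty configuration $x$ is **nested** for a linear order $\preceq$ containing its causal order if every question $m\in x$ satisfies:

- *complete*: $m$ has an answer $a_m\in x$;
- *scoped*: $Q(m)$ is a chain;
- *nesting*: $a_m\prec a_r$ whenever $r\in Q(m)\setminus\{m\}$ or $r$ is the justifier of $m$.

All events of a nested configuration are scoped, by Lemma 2.3 and (S2).

**Proposition 2.8.** *Assume $\sigma\,\tau_1\cdots\tau_n\Downarrow v$. In Fact 1.2 one can choose $x$, $y$ and the linear order so that $x$, and each non-empty component of $y$, is nested.*

*Proof.* Start from any $x$, $y$ and $\preceq$ as in Fact 1.2, viewing $y$ as a subset of $x$. Call $\sigma$ and $\tau$ the *players*, and write $[e]_\pi$ and $Q_\pi(e)$ for the notions computed in player $\pi$. The *responder* of a question is the player for which it is negative.

Define the *needed* questions inductively, each having an answer in $x$. The question $q_0$ is needed. If $q$ is needed with responder $\pi$, and $[a_q]_\pi\setminus\{a_q\}$ contains an answer to $m$, then $m$ is needed. In that case $m$ is a call of $\pi$, because positive answers are maximal. We claim:

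> $(*)$ If $m$ is needed and is an event of $\pi$, then $Q_\pi(m)$ is a chain of needed questions, and $a_m\prec a_r$ for all $r\in Q_\pi(m)\setminus\{m\}$.

We use downward induction on $a_m$ for $\preceq$. The case of $q_0$ is trivial. Otherwise let $q$ and $\pi$ witness that $m$ is needed, so that $a_m\prec a_q$. Lemma 2.3 gives
$$Q_\pi(m)\subseteq Q_\pi(a_q)=Q_\pi(q).$$
So $(*)$ for $m$ and $\pi$ follows from $(*)$ for $q$. In particular the justifier $j$ of $m$, which lies in $Q_\pi(m)$, is needed and satisfies $a_m\prec a_j$.

For the other player $\bar\pi$, the question $m$ is negative. If $j=q_0$, then $Q_{\bar\pi}(m)=\{m\}$. Otherwise $Q_{\bar\pi}(m)=Q_{\bar\pi}(j)\cup\{m\}$, and $(*)$ for $j$ applies. This proves the claim.

Let $z$ be the set of needed questions and their answers. We show that $[a_q]_\pi\subseteq z$ when $q$ is needed with responder $\pi$. The answers in this set lie in $z$ by definition. Its negative questions lie in $Q_\pi(q)$, so they are needed. A call $p$ in it has an immediate successor in it, which is negative and justified by $p$. If this successor is an answer, $p$ is needed by definition. If it is a question $r$, then $r$ is needed and $p\in Q_{\bar\pi}(r)$, so $p$ is needed by $(*)$.

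Now let $m$ be needed. For its responder, $m$ and $a_m$ lie in the history of $a_m$. For the other player, when $m\neq q_0$, they lie in the history of $a_q$, where $q$ witnesses that $m$ is needed. Hence $z$ is down-closed for both players.

Replace $x$ and $y$ by $z$ and $z\cap y$. These are nested by $(*)$ and the inequality $a_m\prec a_j$. ∎

## 3. A Fixed Point Semantics

### 3.1. The function computed by a strategy

The calls with a given home behave like mutually recursive futures. Their values may trigger further calls, and may be read inside the arguments of any call with that home.

Consider an Opponent question $q\in\Sigma$. Let $\rho$ assign Scott values to the variables bound in $Q(q)$; we restrict environments silently. Let $w$ be a valuation of the calls in scope at $q$ whose level is lower than that of $q$. Write $\mathrm{ans}_q(w')$ for the value of the answer to $q$ enabled by $w'$, or $\bot$ if there is none. This is well defined by Lemma 2.6.

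**Definition 3.1.** The family $(F_q)$ is the least solution of the continuous equations
$$
\begin{aligned}
F_q(\rho,w)&=\mathrm{ans}_q(W_q(\rho,w)),\\
W_q(\rho,w)&=\mathrm{lfp}\bigl(w'\mapsto w\cup\{p\mapsto \mathrm{call}_p(\rho,w')\mid p\text{ has home }q,\ w'\text{ enables }p\}\bigr),\\
\mathrm{call}_p(\rho,w')&=\rho(h_p)\;\bigl(\lambda\vec e.\,F_{p.1}((\rho,\vec e\,),w')\bigr)\cdots\bigl(\lambda\vec e.\,F_{p.k}((\rho,\vec e\,),w')\bigr).
\end{aligned}
$$
We set $F_\sigma=\lambda\vec e.\,F_{q_0}(\vec e,\emptyset)\in D_A$.

For a finite set $E$ of positive events of $\Sigma$, define $F^E$ in the same way, except that events outside $E$ are never enabled. Then $F^E_q=\bot$ once the level of $q$ exceeds all levels in $E$, so $F^E$ is given by downward recursion on levels. Least fixed points are continuous, so $F_\sigma$ is the directed supremum of the $F^E_\sigma$.

**Lemma 3.2.** *Each $F^E_\sigma$ is definable in $\mathsf{PCF}_{\mathsf{gor}}$.*

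*Proof.* Represent a valuation by one ground variable for each call in $E$. Whether it contains a given guard can be tested sequentially, diverging on failure. Each $W_q^E$ is a finite simultaneous fixed point. It remains to define $\mathrm{ans}_q$.

By Lemma 2.6, the guards $g_1,\dots,g_n$ of the answers to $q$ in $E$ are pairwise incompatible. We need a *selector*: a term returning $i$ whenever the valuation contains $g_i$. One then tests $g_i$ and returns the corresponding value. (This is a known property of the Berry–Plotkin function; see [PP01] on stable degrees of parallelism.)

For $n\le1$ there is nothing to do. For $n=2$, test a variable on which $g_1$ and $g_2$ disagree. For $n\ge3$, let $s_j$ be a selector for the family without $g_j$, for $j=1,2,3$, and take
$$\mathbf{case}\ \mathsf{gor}\,(s_1\ne2)\,(s_2\ne3)\,(s_3=2)\ \mathbf{of}\ \ 1\mapsto s_2\ \mid\ 2\mapsto 2\ \mid\ 3\mapsto 3 .$$
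If $g_i$ holds with $i\notin\{2,3\}$, then $s_2=s_3=i$ and $\mathsf{gor}$ returns $1$. If $g_2$ holds, then $s_1=s_3=2$ and it returns $2$. If $g_3$ holds, then $s_1=s_2=3$ and it returns $3$. ∎

### 3.2. From configurations to values

Fix a nested configuration $x$ of $\sigma$. For a question $m\in x$, write $\mathrm{val}(m)$ for the value of $a_m$.

For $m$ of type $B_1\to\dots\to B_k\to Y$, we define $d\models m$ by induction on types. It holds if $d\,e_1\cdots e_k=\mathrm{val}(m)$ for all $e_1,\dots,e_k$ such that $e_l\models m'$ for every $l$ and every question $m'\in x$ justified by $m$ in position $l$. This relation depends only on the display of $x$, and not on polarities.

For an Opponent question $q\in x$, we use Lemma 2.5 to identify events whose home is in $Q(q)$ with their images in $\Sigma$. Let $V_q$ be the valuation $p\mapsto\mathrm{val}(p)$ on the calls of $x$ in scope at $q$. An environment $\rho$ **fits** $q$ if $\rho(h_{p^\circ})\models p$ for every call $p\in x$ whose justifier is in $Q(q)$. Unfolding the definitions gives:

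> $(\dagger)$ Let $\rho$ fit $q$, and let $p\in x$ be a call in scope at $q$. Suppose that $d_l\,\vec e=\mathrm{val}(q')$ whenever $q'\in x$ is a question justified by $p$ in position $l$ and $(\rho,\vec e\,)$ fits $q'$. Then $\rho(h_p)\,d_1\cdots d_k=\mathrm{val}(p)$.

**Lemma 3.3.** *We have $F_\sigma\models q_0$.*

*Proof.* We prove the following by induction on $a_q$ for $\preceq$. Suppose $\rho$ fits $q$, and $w$ agrees with $V_q$ on all calls of lower level that are answered before $a_q$. Then $F_{q^\circ}(\rho,w)=\mathrm{val}(q)$. The lemma is the case $q=q_0$.

Put $W=W_{q^\circ}(\rho,w)$. We show $W(p)=\mathrm{val}(p)$ for each call $p\in x$ with home $q$, by an inner induction on $a_p$. By nesting, $a_p\prec a_q$. So $W$ agrees with $V_q$ on all calls answered before $a_p$, and in particular $W$ enables $p$.

Any question $q'\in x$ justified by $p$ satisfies $a_{q'}\prec a_p$. Thus the outer induction hypothesis applies to $q'$ with the valuation $W$. By $(\dagger)$, $\mathrm{call}_p(\rho,W)=\mathrm{val}(p)$, and hence $W(p)=\mathrm{val}(p)$.

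Therefore $W$ agrees with $V_q$ on all calls answered before $a_q$, so it enables $a_q$. ∎

### 3.3. From values to plays

Consider a set $\mathcal T$ of traces on $A=A_1\to\dots\to A_n\to X$. Here a trace is any sequence of labels with pointers that has one initial move and at most one answer per question.

We define $d\lhd\mathcal T$ by induction on types. It holds if, whenever $e_i\lhd\mathcal T_i$ for all $i$ and $d\,e_1\cdots e_n=v\neq\bot$, there is a trace in $\mathcal T$ such that:

- it ends with the answer $v$ to its initial question;
- every question justified by the initial one in position $i$ has its thread in $\mathcal T_i$.

This relation is closed under directed suprema in $d$.

**Lemma 3.4.** *We have $F_\sigma\lhd\mathrm{Tr}(\sigma)$, where $\mathrm{Tr}(\sigma)$ is the set of traces of $\sigma$.*

*Proof.* For an Opponent question $q\in\Sigma$, define inductively the *runs of $q$ from $w$*. They are the sequences $q\,u_1\cdots u_m\,a$ built from distinct calls $p_1,\dots,p_m$ with home $q$ and values $v_1,\dots,v_m$ as follows. Writing $w_i=w\cup\{p_1\mapsto v_1,\dots,p_i\mapsto v_i\}$:

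- $w_{i-1}$ enables $p_i$;
- $u_i$ consists of $p_i$, then an interleaving of finitely many runs of arguments of $p_i$ from $w_{i-1}$, then the answer $v_i$ to $p_i$;
- $a$ is an answer to $q$ enabled by $w_m$.

A run comes with its decomposition into subruns. Each occurrence points to its justifier in its own subrun or an enclosing one, when it occurs there.

*Step 1: every run of $q_0$ from $\emptyset$ is a trace of $\sigma$.* We attach an Opponent question of $\sigma$ to each subrun, and lift the events of that subrun along it. The outermost run gets $q_0$. A subrun of $p.l$ gets the question justified by the lift of $p$ in position $l$, with a fresh copy index.

The lifted events are pairwise distinct, and no call is answered twice. Each lifted event is preceded by its causal history, because the valuations record only answers already played in the current or enclosing subruns. By Lemma 2.1 we obtain a play.

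*Step 2.* Fix a finite $E$. Suppose $\rho(y)\lhd\mathcal T_y$ for each variable $y$ bound in $Q(q)$. Call a run *admissible* if each call in it to such a variable $y$ has its thread in $\mathcal T_y$. We show, by downward induction on the level of $q$, that if $F^E_q(\rho,w)=v\neq\bot$, then $q$ has an admissible run from $w$ ending with $v$.

As $E$ is finite, $W^E_q(\rho,w)$ is reached from $w$ by finitely many steps $w_i=w_{i-1}\cup\{p_i\mapsto v_i\}$. At each step $w_{i-1}$ enables $p_i$, and
$$\rho(h_{p_i})\,d_1\cdots d_k=v_i,\qquad d_l=\lambda\vec e.\,F^E_{p_i.l}((\rho,\vec e\,),w_{i-1}).$$
Consider the runs of $p_i.l$ from $w_{i-1}$ that are admissible for the variables bound in $Q(q)$. Let $\mathcal U_l$ be the set of threads of their first moves. The induction hypothesis gives $d_l\lhd\mathcal U_l$.

So there is a trace $t\in\mathcal T_{h_{p_i}}$ ending with $v_i$, in which each question justified by the initial one in position $l$ has its thread in $\mathcal U_l$. For each such thread, choose a run from which it comes. Insert the remaining moves of that run into $t$, each just before the next move of the thread. This is possible because the run begins and ends with a move of the thread.

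The result is a segment $u_i$ in which the thread of $p_i$ is $t$, and every other call to a variable bound in $Q(q)$ belongs to an admissible subrun. Finally, $w_m$ enables an answer $v$ to $q$, which completes the run.

Steps 1 and 2 give $F^E_\sigma\lhd\mathrm{Tr}(\sigma)$ for every $E$, and we take the supremum. ∎

**Theorem 3.5.** *For deterministic $\sigma,\tau_1,\dots,\tau_n$, we have $\sigma\,\tau_1\cdots\tau_n\Downarrow v$ iff $F_\sigma F_{\tau_1}\cdots F_{\tau_n}=v$.*

*Proof.* *Only if.* Take nested witnesses by Proposition 2.8. By Lemma 3.3, $F_\sigma\models q_0$. By the same lemma in each copy of $\tau_i$, we have $F_{\tau_i}\models p$ for each call $p$ justified by $q_0$ in position $i$. The definition of $\models$ concludes.

*If.* Apply Lemma 3.4 to $\sigma$ and to each $\tau_i$, then Fact 1.2. ∎

### 3.4. A logical relation

Define a relation $\mathcal R$ between deterministic strategies and Scott values. At ground types, $\sigma\mathrel{\mathcal R}d$ iff $\sigma\Downarrow v\Leftrightarrow d=v$ for all values $v$; equivalently, $d=F_\sigma$. At arrow types, $\sigma\mathrel{\mathcal R}f$ iff $\sigma\tau\mathrel{\mathcal R}fe$ whenever $\tau\mathrel{\mathcal R}e$.

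**Lemma 3.6.** *For every closed term $M$ of $\mathsf{PCF}_{\mathsf{gor}}$, we have $[\![M]\!]\mathrel{\mathcal R}\langle M\rangle$. In particular, $[\![-]\!]$ is adequate for $\mathsf{PCF}_{\mathsf{gor}}$.*

*Proof.* Both models are cartesian closed, so by the fundamental lemma of logical relations it suffices to treat the primitives. The relation $\mathcal R$ relates least elements and is closed under suprema of pairs of chains, which handles recursion.

Every other primitive is interpreted by a fixed strategy $c$, whose skeleton shows that $F_c$ is its Scott denotation. For first-order $c$, Theorem 3.5 gives $c\mathrel{\mathcal R}F_c$ directly.

For $\mathbf{let}$, take $\tau\mathrel{\mathcal R}d$ and $\varphi\mathrel{\mathcal R}f$. By Theorem 3.5, $c\,\tau\,\varphi\Downarrow v'$ iff $d$ is a value $v$ and $F_\varphi(v)=v'$. Moreover $F_\varphi(v)=f(v)$, since both are the result of applying $\varphi$ to the constant strategy $v$. The parallel $\mathbf{let}$ is the same, with two values. ∎

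**Proposition 3.7.** *Every deterministic $\sigma$ satisfies $\sigma\mathrel{\mathcal R}F_\sigma$. More generally, $\sigma\mathrel{\mathcal R}d$ whenever $d$ is a directed supremum of $\mathsf{PCF}_{\mathsf{gor}}$-definable elements such that, for all deterministic $\vec\tau$ and all values $v$,*
$$\sigma\,\tau_1\cdots\tau_n\Downarrow v\iff d\,F_{\tau_1}\cdots F_{\tau_n}=v .$$

*Proof.* The first statement is a case of the second, by Lemma 3.2 and Theorem 3.5. We prove the second by induction on the type.

Take $\tau_i\mathrel{\mathcal R}e_i$. By induction, also $\tau_i\mathrel{\mathcal R}F_{\tau_i}$. For any closed term $C$ of the type of $\sigma$, Lemma 3.6 relates the ground strategy $[\![C]\!]\,\vec\tau$ to both $\langle C\rangle\,\vec e$ and $\langle C\rangle\,F_{\tau_1}\cdots F_{\tau_n}$. These two values are therefore equal. Taking suprema gives $d\,\vec e=d\,F_{\tau_1}\cdots F_{\tau_n}$, and so $\sigma\vec\tau\mathrel{\mathcal R}d\,\vec e$. ∎

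## 4. Sequentialization and Full Abstraction

It remains to eliminate $\mathsf{gor}$. This is delicate even for a well-bracketed strategy. Such a strategy eventually waits for all its calls, but inside an argument it may apply $\mathsf{gor}$ to three futures, and those futures may depend on that very argument.

### 4.1. Quiescence

We say that $\sigma$ is **quiescent** if no nested configuration of $\sigma$ extends with a positive event. This is the only consequence of well-bracketing or sequentiality that we need.

**Lemma 4.1.** *A deterministic strategy that is well-bracketed or sequential is quiescent.*

*Proof.* Let $x$ be nested. Enumerating $x$ along $\preceq$ gives a well-bracketed play in which every question is answered. Any further event would be justified by an answered question. This settles the well-bracketed case.

For sequential $\sigma$, it suffices to enumerate $x$ as an alternating play ending with a positive event. We do so depth first, starting with $q_0$. The unanswered questions played so far form a stack $q_0,p_0,q_1,p_1,\dots$, where the call $p_i$ has home $q_i$ and justifies $q_{i+1}$. We maintain the invariant that, for each $p_i$ on the stack, all unplayed events of $x$ with home $q_i$ lie above or equal $a_{p_i}$.

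If the top of the stack is a call, play an unplayed question of $x$ that it justifies. If there is none, play its answer.

If the top is $q_k$, let $e$ be minimal among the unplayed events of $x$ with home $q_k$. Such events exist, as $a_{q_k}$ is one. All played calls with home $q_k$ are answered, so $e$ is positive. An unplayed event strictly below $e$ would have home $q_i$ for some $i<k$, giving $a_{p_i}\le e$. This is impossible, since nesting gives $e\preceq a_{q_k}\prec a_{p_i}$. So $e$ can be played.

There is only one such $e$, since playing two in a row would contradict sequentiality. We play it. If $e$ is a call, the remaining events with home $q_k$ lie above $e$, hence above or equal $a_e$, and the invariant is kept. If $e=a_{q_k}$, none remain, since positive answers are maximal.

When the stack is empty, the last event played is $a_{q_0}$. By induction on levels, all of $x$ has then been played. ∎

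### 4.2. The sequential program

A PCF term cannot suspend a call. When an argument needs a future that is not yet known, we therefore evaluate another call *from inside that argument*. We remember which calls have been tried with the current knowledge, to avoid looping, and we always prefer the innermost available call.

Fix an enumeration of the positive events of $\Sigma$, and let $E_t$ be the set of its first $t$ elements. A **state** $(t,q,K,S)$ consists of:

- a stage $t\in\mathbb N$;
- an Opponent question $q\in\Sigma$;
- a finite valuation $K$ of calls in scope at $q$, the *known* calls;
- a finite set $S$ of calls in scope at $q$ and of lower level than $q$, the *tried* calls.

A **candidate** is a call of $E_t$ that is in scope at $q$, enabled by $K$, and outside $\mathrm{dom}(K)\cup S$. Subscripts $\le n$ and $<n$ denote restriction to the corresponding levels.

**Definition 4.2.** The infinite term $T(t,q,K,S)$, with free variables among those bound in $Q(q)$, is given by the first applicable clause.

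1. If $K$ enables an answer to $q$ lying in $E_t$, it is the value of that answer.
2. If there is a candidate, let $n$ be the greatest level of a candidate, and $p$ the first candidate of level $n$. The term is
$$\mathbf{case}\ h_p\,N_1\cdots N_k\ \mathbf{of}\ \ v\mapsto T(t,q,K\cup\{p\mapsto v\},S_{<n}),$$
where $N_l=\lambda\vec y_{p.l}.\;T(t,p.l,K_{\le n},S_{\le n}\cup\{p\})$.
3. Otherwise it is $T(t+1,q,K,\emptyset)$.

Let $T^m$ be obtained by unfolding these clauses $m$ times, putting $\bot$ at the leaves, and keeping the first $m$ branches of each $\mathbf{case}$. These are PCF terms with increasing denotations. The suprema $\langle T(t,q,K,S)\rangle$ satisfy the three clauses as equations. Put
$$T^m_\sigma=\lambda\vec y_{q_0}.\,T^m(0,q_0,\emptyset,\emptyset),\qquad d_\sigma=\bigsqcup_m\langle T^m_\sigma\rangle .$$

**Lemma 4.3.** *We have $d_\sigma\sqsubseteq F_\sigma$.*

*Proof.* Define valuations $W(q_0,\rho)=W_{q_0}(\rho,\emptyset)$ and $W(p.l,\rho)=W_{p.l}(\rho,W(r,\rho))$, where $r$ is the home of $p$. We show by induction on $m$ that
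$$K\subseteq W(q,\rho)\quad\Longrightarrow\quad\langle T^m(t,q,K,S)\rangle\rho\;\sqsubseteq\;\mathrm{ans}_q(W(q,\rho)).$$
Clauses 1 and 3 are immediate.

In clause 2, let $r$ be the home of $p$. Then $K_{\le n}\subseteq W(q,\rho)_{\le n}=W(r,\rho)$, so $W(r,\rho)$ enables $p$. By the induction hypothesis, the denotation of each truncated $N_l$ is below $\lambda\vec e.\,F_{p.l}((\rho,\vec e\,),W(r,\rho))$. If the call returns $v$, then $\mathrm{call}_p(\rho,W(r,\rho))=v$, and so $W(r,\rho)(p)=v$. The induction hypothesis then applies to the branch $v$. ∎

**Lemma 4.4.** *If $\sigma$ is quiescent, then $d_\sigma\models q_0$ in every nested configuration $x$ of $\sigma$.*

*Proof.* We keep the identifications of §3.2. Choose $t^*$ such that $E_{t^*}$ contains $e^\circ$ for every positive $e\in x$. Consider an Opponent question $q\in x$ and a state $(t,q^\circ,K,S)$ with $K\subseteq V_q$.

A call of $x$ in scope at $q$ is *missing* if it is not in $\mathrm{dom}(K)$. It is *pending* if it justifies a question of $Q(q)$. By nesting, pending calls are answered after $a_q$.

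The state is *safe* if $t<t^*$, or if the following holds:

> any $p\in S$ that is answered first among the missing calls of level at most that of $p$ is pending.

States with $S=\emptyset$ are safe. So it suffices to prove that for every safe state and every $\rho$ fitting $q$,
$$\langle T(t,q^\circ,K,S)\rangle\rho=\mathrm{val}(q).$$

*The measure.* Let $N$ be the greatest level in $x$. Let $\mu_i$ be the number of missing calls of level $i$, and $\nu_i$ the number of those that are not in $S$. We use induction on the lexicographic order of
$$\bigl(\max(t^*-t,0),\ \mu_0,\nu_0,\ \dots,\ \mu_N,\nu_N\bigr).$$

*Clause 1.* The valuation $V_q$ enables both the chosen answer and $a_q$. By Lemma 2.6 they coincide.

*An observation.* Suppose $t\ge t^*$ and clause 1 does not apply. Then some missing call is answered before $a_q$. Let $p^*$ be the missing call answered first. It is not pending, so $p^*\notin S$ by safety. The calls in its guard are answered earlier, so they are known. Hence $p^*$ is a candidate.

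*Clause 3.* By the observation, $t<t^*$. The next state is safe and has smaller measure.

*Clause 2.* The candidate $p$, lifted along $q$, has its strict causal history in $x$. By Lemma 2.1, $x\cup\{p\}$ is a configuration, so $p\in x$ by quiescence. Thus $p$ is missing.

Let $q'\in x$ be a question justified by $p$, in position $l$, and consider the state $(t,p.l,K_{\le n},S_{\le n}\cup\{p\})$ for $q'$. The missing calls of level at most $n$ are the same as for $q$. So the measure is unchanged before $\nu_n$, and $\nu_n$ decreases.

We check that this state is safe, assuming $t\geq t^*$. The call $p$ is pending for $q'$. Let $p'\in S_{\le n}$ be answered first among the missing calls of level at most its own. If its level is less than $n$, then it is pending for $q$, and hence for $q'$, because $Q(q)$ and $Q(q')$ agree up to level $n$. Its level cannot be $n$. Indeed, the candidate $p^*$ has level at most $n$ by the choice of $n$, so we would get $p'=p^*\notin S$.

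By the induction hypothesis and $(\dagger)$, the call $h_p\,N_1\cdots N_k$ returns $\mathrm{val}(p)$.

The computation then continues in the state $(t,q^\circ,K\cup\{p\mapsto\mathrm{val}(p)\},S_{<n})$. Nothing changes at levels below $n$, so this state is safe, and $\mu_n$ decreases. The induction hypothesis concludes. ∎

### 4.3. Definability and universality

We call $\sigma$ **effective** if the positive events of its skeleton can be recursively enumerated, together with their labelled causal histories.

**Theorem 4.5.** *Consider a deterministic $\sigma:A$ that is well-bracketed or sequential. Then $\sigma\mathrel{\mathcal R}d_\sigma$, and for every deterministic test $\alpha$,*
$$\alpha\,\sigma\text{ converges}\iff T^m_\sigma\text{ passes }\alpha\text{ for some }m .$$
*If $\sigma$ is effective, there is a single PCF term $M$ such that, for every deterministic test $\alpha$, $\alpha\,\sigma$ converges iff $M$ passes $\alpha$.*

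*Proof.* By Lemma 4.1, $\sigma$ is quiescent. Suppose $\sigma\,\vec\tau\Downarrow v$. Take nested witnesses by Proposition 2.8. Lemma 4.4 for $\sigma$ and Lemma 3.3 for the $\tau_i$ give $d_\sigma F_{\tau_1}\cdots F_{\tau_n}=v$. The converse follows from Lemma 4.3 and Theorem 3.5. So $\sigma\mathrel{\mathcal R}d_\sigma$ by Proposition 3.7.

Since $\alpha\mathrel{\mathcal R}F_\alpha$, the strategy $\alpha\,\sigma$ converges iff $F_\alpha(d_\sigma)\ne\bot$. By continuity, this holds iff $F_\alpha\langle T^m_\sigma\rangle\neq\bot$ for some $m$. By Lemma 3.6, that means that $T^m_\sigma$ passes $\alpha$.

If $\sigma$ is effective, it suffices to define $d_\sigma$ in PCF. We use the interpreter technique from the universality theorems of [AJM00, HO00]. Take for $E_t$ the events produced by $t$ steps of the enumeration; the proofs above only use that the $E_t$ are finite, increasing and exhaustive. States are coded by integers. The applicable clause, the chosen call and the successor states are computable from the code.

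The arena has finitely many question labels. A variable in scope is determined by the label of the calls to it and by the level of its binder. An environment can therefore be passed as one array of type $\mathbb N\to B$ for each call label of type $B$, and a binder acts by updating these arrays. Definition 4.2 becomes a finite system of recursive PCF definitions, one for each label of Opponent questions. Its least solution defines $d_\sigma$. ∎

### 4.4. Full abstraction

We can now answer the question of Section 1.

**Theorem 4.6.** *The following intensional full abstraction results hold:*
$$
\begin{array}{rcl}
\mathsf{Strat}^{\mathrm{wb,det}} & \text{is fully abstract for} & \mathsf{PCF}_\parallel\ \text{and}\ \mathsf{PCF},\\
\mathsf{Strat}^{\mathrm{wb,det,seq}}\ \text{and}\ \mathsf{Strat}^{\mathrm{det,seq}} & \text{are fully abstract for} & \mathsf{PCF},\\
\mathsf{Strat}^{\mathrm{det}} & \text{is fully abstract for} & \mathsf{PCF}_{\mathsf{gor}}.
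\end{array}
$$
*Each also holds for any submodel containing the interpretation of the language.*

*Proof.* Let $L$ be the language and $\alpha$ a test of the model. There is a directed family of elements $\langle C\rangle$, with $C$ a term of $L$, whose supremum $d$ satisfies $\alpha\mathrel{\mathcal R}d$. For the first two lines this is Theorem 4.5. For the last it is Lemma 3.2 with Proposition 3.7.

By Lemma 3.6, a closed term $M$ passes $\alpha$ iff $d\langle M\rangle\neq\bot$. By continuity and adequacy, this holds iff $C\,M\Downarrow$ for some $C$ in the family. So observationally equivalent terms pass the same tests.

Conversely, if a context $C[-]$ separates two closed terms, then by adequacy so does the test $[\![\lambda z.\,C[z]]\!]$. ∎

## 5. Sharpness

### 5.1. The remaining hypotheses are necessary

**Proposition 5.1.** *Consider $c\subseteq\{\mathrm{wb},\mathrm{det},\mathrm{seq}\}$. Then $\mathsf{Strat}^c$ is intensionally fully abstract for $\mathsf{PCF}$ iff $c$ contains $\mathrm{det}$ and at least one other condition. Likewise, neither condition can be removed from $\mathsf{Strat}^{\mathrm{wb,det}}$ for $\mathsf{PCF}_\parallel$.*

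*Proof.* "If" is Theorem 4.6. The counterexamples below apply to both languages, which define the same Scott values.

If $\mathrm{det}\notin c$, the model contains the interpretation of $\mathsf{IA}$. A counter then separates $\lambda x^{\mathbb U}.\,x$ from $\lambda x^{\mathbb U}.\,x;x$, although they have the same Scott denotation.

If $c=\{\mathrm{det}\}$, consider the PCF term $Z$ that takes $g:\mathbb B\to\mathbb B\to\mathbb B\to\mathbb N$ and converges iff
$$g\,\bot\,\mathbf{tt}\,\mathbf{ff}=1,\qquad g\,\mathbf{ff}\,\bot\,\mathbf{tt}=2,\qquad g\,\mathbf{tt}\,\mathbf{ff}\,\bot=3 .$$
A PCF-definable $g$ is constant or strict in some argument, so it cannot satisfy all three equations. By the context lemma [Mil77], $Z$ is equivalent to $\lambda g.\,\bot$. Yet the deterministic test $[\![\lambda z.\,z\,\mathsf{gor}]\!]$ separates them. ∎

### 5.2. Determinism does not imply innocence

One might expect Theorem 4.6 to hold because determinism forces innocence on all observable behaviour. It does not.

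Consider the type $(\mathbb U\to\mathbb U)\to(\mathbb U\to\mathbb U)\to\mathbb U$, with arguments $f$ and $g$. Define a conflict-free strategy $\omega$ as follows.

- After $q_0$, it makes concurrent calls $p_f$ and $p_g$, with answers $r_f$ and $r_g$.
- It answers each question $q_f$ for the argument of $f$ by an event $a_f$ depending on $q_f$ and $r_g$.
- Symmetrically, it answers each $q_g$ by an event $a_g$ depending on $q_g$ and $r_f$.
- Its answer $a_0$ to $q_0$ depends on $r_f$ and $r_g$.

Its symmetries are the label-preserving order-isomorphisms between configurations. It is deterministic and well-bracketed, and it implements the recursive futures $u=f\,v$, $v=g\,u$. A trace is *complete* if it is well-bracketed and all its questions are answered.

**Proposition 5.2.** *No well-bracketed parallel innocent strategy has the same complete traces as $\omega$. Moreover, the positional equivalence of [CC24, §7.1] is not a congruence on $\mathsf{Strat}^{\mathrm{wb,det}}$.*

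*Proof.* Suppose $\sigma$ is such a strategy. It has a play with trace
$$q_0\;p_f\;p_g\;r_g\;q_f\;a_f\;r_f\;a_0 .$$
It also has calls to $f$ and to $g$ depending only on $q_0$, since complete traces of $\omega$ may start with either call. By determinism these calls are compatible with the play. By well-bracketing they cannot extend it. So they are $p_f$ and $p_g$.

If $r_g\le a_f$, some chain of immediate causal links leads from $q_0$ through $r_g$ to $a_f$. By visibility it contains $q_f$, the justifier of $a_f$. But $q_f$ and $r_g$ are incomparable. So $r_g\not\le a_f$, and
$$q_0\;p_f\;p_g\;q_f\;a_f\;r_g\;r_f\;a_0$$
is a complete trace of $\sigma$. It is not a trace of $\omega$, a contradiction.

Two strategies are positionally equivalent if their configurations with all questions answered have the same displays, up to symmetry. This holds for $\omega$ and $[\![\lambda f g.\;f\,\mathbf{skip}\parallel g\,\mathbf{skip}]\!]$. In both, the non-empty such configurations have one call to $f$, one call to $g$, and arbitrarily many argument questions.

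Applied to two identities, the second strategy converges. The first diverges by Theorem 3.5, since the least solution of $u=v$, $v=u$ is $\bot$. ∎

For $\omega$, Definition 4.2 with $p_f$ enumerated first, and with a stage large enough to contain the whole skeleton, produces
$$\lambda fg.\;f\,(g\,\bot);\ g\,\mathbf{skip}.$$
This term may call $g$ several times where $\omega$ calls it once. Such recomputation is why we work in Scott domains rather than in the relational model.

## 6. Conclusion

In thin concurrent games, causal determinism is enough to remove the observational power of interference. The reason is that answers are linear while questions can be replicated. Among deterministic strategies, well-bracketing then removes exactly the stable parallelism of $\mathsf{gor}$. Visibility keeps its use for the relational collapse, as Proposition 5.2 shows, but full abstraction does not need it.

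Six of the eight combinations of well-bracketing, determinism and sequentiality are now matched with a language. We have not treated the two that have neither determinism nor well-bracketing, which appear to call for a control operator. Our definability results hold up to observation by deterministic tests. Which causal structures are *exactly* those of $\mathsf{PCF}_\parallel$ terms, a question raised in [CC24, §7.5], remains open.
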